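\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ep}{\epsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Sharp Bounds for Sumsets Avoiding the Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $A,B\sub\{1,\dots,N\}$ each have at least $\frac{1}{12}N$ elements and $A+B$ avoids the squares, then $|A|+|B|\le\frac34N+O(\log N)$. Both constants and the error term are optimal. For large $N$, we also find the exact maximum of $\min(|A|,|B|)$, namely $\lfloor\frac38(N+2)\rfloor$, and the exact answer to the Erd\H{o}s--Silverman problem $A=B$.
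\end{abstract}

\maketitle

\section{Introduction}

Suppose that $A,B\sub[N]:=\{1,\dots,N\}$ and that no element of $A+B$ is a square. How many elements can the two sets have between them?

The case $A=B$ is a problem of Erd\H{o}s and Silverman \cite{eg}. Each of
\begin{align*}
\M_1&:=(1+4\Z)\cup(\{10,14,30\}+32\Z),\\
\M_2&:=(1+4\Z)\cup(\{14,26,30\}+32\Z)
\end{align*}
has density $\frac{11}{32}$ and has no square in its sumset; $\M_2$ is the example of Massias. Lagarias, Odlyzko, and Shearer proved that no periodic set does better \cite{los1}, and bounded the density of general sets by $0.475$ \cite{los2}. Khalfalah, Lodha, and Szemer\'edi \cite{kls} then proved $|A|\le(\frac{11}{32}+o(1))N$.

For two sets, the best result we know of is due to Chase \cite{chase}, who proved that $\min(|A|,|B|)\le(\frac38+o(1))N$. The constant is attained by the pairs
\begin{equation}\label{pairs}
\{0,1,5\}+t+8\Z,\qquad \{2,5,6\}-t+8\Z\qquad(t\in\Z).
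\end{equation}
We show that the minimum can be replaced by the average, and we find the range of densities in which this is possible, together with the true error term.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, if $N\ge2$ and $A,B\sub[N]$ satisfy
\[|A|,|B|\ge\tfrac1{12}N\qquad\text{and}\qquad|A|+|B|>\tfrac34N+C\log N,\]
then $A+B$ contains a square. Neither $\frac1{12}$ nor $\frac34$ can be decreased, and $C\log N$ cannot be replaced by $o(\log N)$.
\end{theorem}

The threshold $\frac1{12}$ and the logarithm both come from the nonperiodic set
\[W:=\bigcup_{i\ge0}4^i(8+16\Z)\]
of integers whose $2$-adic valuation is odd and at least $3$. Above the threshold the logarithm disappears, and we can bound the number $R(A,B)$ of pairs $(a,b)\in A\times B$ with $a+b$ a square.

\begin{theorem}\label{count}
For each $\ep>0$ there is $C(\ep)$ such that all $A,B\sub[N]$ with $|A|,|B|\ge(\frac1{12}+\ep)N$ satisfy
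\[|A|+|B|\le\frac34N+C(\ep)\left(1+\frac{R(A,B)}{\sqrt N}\right).\]
\end{theorem}

In particular, $|A|,|B|\ge(\frac38+\delta)N$ implies $R(A,B)\gg\delta N^{3/2}$ as soon as $\delta N$ exceeds an absolute constant. Adding elements to \eqref{pairs} shows that this order is optimal. The bound in \cite{chase} is $\gg\delta^3N^{3/2}$, for fixed $\delta$ and large $N$. Theorem \ref{count} also gives $|A||B|\le\frac9{64}N^2+O(N)$ whenever $R(A,B)=0$, since this is trivial if one set has size below $N/8$.

The two original problems can be solved exactly.

\begin{theorem}\label{exact}
Let $N$ be sufficiently large. If $A,B\sub[N]$ have $R(A,B)=0$ and $|A|,|B|\ge\frac38N-\frac1{50}\sqrt N$, then $A$ and $B$ are contained in the respective sets of a pair \eqref{pairs}. The maximum of $\min(|A|,|B|)$ subject to $R(A,B)=0$ is $\lfloor\frac38(N+2)\rfloor$.
\end{theorem}

\begin{theorem}\label{es}
Let $N$ be sufficiently large. If no two distinct elements of $A\sub[N]$ sum to a square and $|A|\ge\frac{11}{32}N-\frac1{100}\sqrt N$, then $A\sub\M_1$ or $A\sub\M_2$. Hence, whether or not equal summands are considered, the answer to the Erd\H{o}s--Silverman problem is
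\[|\M_1\cap[N]|=\Big\lfloor\frac{N+3}4\Big\rfloor+\Big\lfloor\frac{N+2}{32}\Big\rfloor+\Big\lfloor\frac{N+18}{32}\Big\rfloor+\Big\lfloor\frac{N+22}{32}\Big\rfloor.\]
\end{theorem}

Like Chase, we begin with a modular problem. His solution uses Gauss sums and a computer-assisted inequality of Nazarov, whose extremizers he identifies as the pairs \eqref{pairs}. Ours is an isoperimetric inequality for adding the squares to a set. We prove it by hand at the prime $2$, and then add the odd primes one at a time using the Cauchy--Davenport theorem. Treating the modulus one prime at a time is in the spirit of \cite{los1}. The growth of sets of small density under addition of the squares was studied by Ruzsa \cite{ruzsa}.

To return to the integers, we use Chase's approximation by locally periodic weights, which shows that a nearly extremal pair is close to a modular extremizer. As in the stability method of extremal graph theory \cite{sim}, we then show that exceptional elements cost more than they gain. When the extremizer is $W$, this step yields a recursion from $N$ to $N/4$. We argue by compactness, so we do not obtain values for $C$, $C(\ep)$, or the thresholds for $N$.

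\section{Notation}

Write $x_+:=\max(x,0)$ and $e(\theta):=e^{2\pi i\theta}$. The letter $G$ denotes a product of the rings $\Z_p$ of $p$-adic integers over some set of primes, and $\Zh$ is the product over all primes. Haar probability measure is always $\mu$. Subsets of $G$ are measurable and are considered up to null sets. In particular, one set \emph{meets} another if their intersection has positive measure. A set is \emph{periodic} if it is a union of cosets of $qG$ for some $q\ge1$. We use $\M_1,\M_2,W$ also for the subsets of $\Z_2$ or $\Zh$ defined by the same congruences. Note that $W=-W$ and $\mu(W)=\frac1{12}$.

For $X\sub G$, put
\[X^+:=\bigcup_{n\in\Z}(X+n^2),\qquad\partial(X):=\mu(X^+)-\mu(X),\qquad\Gamma(X):=(-X)^+.\]
Thus $\Gamma(X)$ is the set of elements that sum to a square with an element of $X$. We call $X$ \emph{independent} if it does not meet $\Gamma(X)$. If $G=\Z_p\times G'$, then $X_x\sub G'$ is the fibre of $X$ over $x\in\Z_p$. Finally, for $c\in\{\frac14,\frac13\}$, let
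\[F_c(x):=\min\Big(4x,\ x+c,\ \frac{3+x}4\Big),\qquad F:=F_{1/4}.\]
This is a concave increasing bijection of $[0,1]$, with corners at $\frac c3$ and $1-\frac{4c}3$.

\section{The Modular Inequality}

Working in $\Zh$ lets us treat every modulus at once.

\begin{theorem}\label{modular}
Every $X\sub\Zh$ satisfies $\mu(X^+)\ge F(\mu(X))$. If equality holds, then $X$ is periodic, or $X$ is a translate of $W$, or the complement of $X^+$ is a translate of $W$. If equality holds and $\mu(X)=\frac38$, then $X$ is a translate of $\{0,1,4\}+8\Zh$.
\end{theorem}

In the two nonperiodic cases, $\mu(X)$ is $\frac1{12}$ and $\frac23$, respectively. With $\alpha=\mu(X)$ and $\beta=1-\mu(X^+)$, the inequality can be rewritten, with the same equality cases, as
\begin{equation}\label{symm}
1-\alpha-\beta\ge\min(3\alpha,3\beta,\tfrac14).
\end{equation}
We need two facts about the prime $2$, whose proofs are postponed to Section \ref{twoadic}.

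\begin{proposition}\label{two}
Theorem \ref{modular} holds with $\Z_2$ in place of $\Zh$.
\end{proposition}

\begin{proposition}\label{twoind}
Every independent $I\sub\Z_2$ satisfies $2\mu(I)-\mu(\Gamma(I))\le\frac1{32}$, with equality only if $I$ is $\M_1$ or $\M_2$.
\end{proposition}

We begin with some general observations. The integers are dense in $G$ and translation is continuous in $L^1$. Therefore $X+s\sub X^+$ for every square $s$ of $G$, and the translations fixing a given set form a closed subgroup. It follows that if a coset $s+qG$ consists of squares and $X$ meets $x+qG$, then $X^+$ contains all of $x+s+qG$. By Hensel's lemma, this applies to $1+8\Z_2$, to $4+32\Z_2$, and to $r+p\Z_p$ when $r$ is a nonzero quadratic residue modulo an odd prime $p$. Also, if $G=\Z_p\times G'$ and $s$ is a square in $\Z_p$, then using the squares $(s,n^2)$ gives
\begin{equation}\label{fibre}
(X_x)^+\sub(X^+)_{x+s}\qquad\text{for almost every }x.
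\end{equation}

Call $G$ \emph{$c$-expanding} if $\mu(X^+)\ge F_c(\mu(X))$ for all $X\sub G$, and call $X$ \emph{tight} if $\mu(X^+)=F(\mu(X))$. If $G$ is $\frac14$-expanding, then considering $X\cup Y$ shows that
\begin{equation}\label{maximal}
X\text{ tight and }Y^+\sub X^+\quad\Longrightarrow\quad Y\sub X.
\end{equation}
In particular, a tight set $X$ is fixed by every translation fixing $X^+$.

\begin{lemma}\label{cd}
If $p$ is odd and $T\sub\Z_p$ has positive measure, then $\mu(T^+)\ge\min\big(1,\mu(T)+\frac{p-1}{2p}\big)$.
\end{lemma}

\begin{proof}
Let $\overline T$ be the set of classes mod $p$ that $T$ meets, and $S$ the set of nonzero quadratic residues. Then $T^+$ contains $T$ and all the classes in $\overline T+S$. If $|\overline T|+|S|>p$, these are all the classes. Otherwise, Cauchy--Davenport gives $|\overline T+(S\cup\{0\})|\ge|\overline T|+|S|$, so at least $\frac{p-1}2$ of them lie outside $\overline T$.
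\end{proof}

This gain is at least $\frac13$. The next lemma explains why $\frac13$ is enough.

\begin{lemma}\label{chord}
Let $0\le m<M\le1$, $0\le v\le1$, and $z=vM+(1-v)m$. Then
\[F_c(z)\le(v+\tfrac13)F_c(M)+(\tfrac23-v)F_c(m).\]
If $c=\frac14$ and equality holds, then $v=\frac13$ and $z\in\{\frac1{12},\frac23\}$.
\end{lemma}

\begin{proof}
We must show that
\[\phi(z):=\frac{F_c(z)-F_c(m)}{F_c(M)-F_c(m)}-\frac{z-m}{M-m}\le\frac13.\]
The function $\phi$ is piecewise linear and vanishes at $m$ and $M$, so it is zero if $(m,M)$ contains no corner of $F_c$. If there is one corner, then $\phi$ has its unique maximum there. The slope of $F_c$ drops by a factor of $4$ at the corner, so at that point
\[\phi=\frac{4v}{1+3v}-v=\frac13-\frac{(1-3v)^2}{3(1+3v)}.\]
Suppose that both corners $\kappa:=c/3$ and $1-4\kappa$ lie in $(m,M)$, and write $M=1-4k$. Cauchy--Schwarz gives $\frac4a-\frac1b\le\frac9{4a-b}$ for $4a>b>0$. Since $5\kappa\le1$, we obtain
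\begin{align*}
\phi(\kappa)&=(\kappa-m)\Big(\frac4{1-k-4m}-\frac1{1-4k-m}\Big)\le\frac{3(\kappa-m)}{1-5m}\le c,\\
\phi(1-4\kappa)&=(\kappa-k)\Big(\frac4{1-4k-m}-\frac1{1-k-4m}\Big)\le\frac{3(\kappa-k)}{1-5k}\le c.
\end{align*}
Both assertions follow.
\end{proof}

\begin{lemma}\label{product}
Let $G'$ be $c$-expanding, and let $p$ be an odd prime not occurring in $G'$. Then $\Z_p\times G'$ is $c$-expanding. If $c=\frac14$ and $X\sub\Z_p\times G'$ is tight, then either
\begin{enumerate}
\item[(a)] $X$ is invariant under $\Z_p$, or
\item[(b)] $p=3$, $\mu(X)\in\{\frac1{12},\frac23\}$, $X$ is invariant under $3\Z_3$, and each of its three fibres is tight, with measure different from $\frac1{12}$ and $\frac23$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u(x)=\mu(X_x)$ and $w(x)=\mu((X^+)_x)$. Let $u^*$ be the nonincreasing rearrangement of $u$ on $[0,1]$, let $M$ be its essential supremum, and let $m=u^*(\frac23)$. By \eqref{fibre}, the set $\{w>t\}$ contains $\{F_c(u)>t\}^+$. Lemma \ref{cd} therefore gives
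\begin{equation}\label{levels}
\mu(w>t)\ge\tfrac13+\min\big(\tfrac23,\mu(F_c(u)>t)\big)\qquad(0\le t<F_c(M)).
\end{equation}
Choose $v\in[0,\frac23]$ with $\int_0^{2/3}u^*=vM+(\frac23-v)m$, and put $z=vM+(1-v)m$. Then $z\ge\mu(X)$. Integrating \eqref{levels}, and then using concavity and Lemma \ref{chord} (which is not needed if $m=M$), we get
\begin{equation}\label{chain}
\begin{split}
\mu(X^+)&\ge\tfrac13F_c(M)+\int_0^{2/3}F_c(u^*)\\
&\ge(v+\tfrac13)F_c(M)+(\tfrac23-v)F_c(m)\ge F_c(z)\ge F_c(\mu(X)).
\end{split}
\end{equation}

Now let $c=\frac14$ and let $X$ be tight. If $u$ is constant, then $w=F(u)$, so \eqref{fibre} is an equality for both $s=0$ and $s=1$. Hence $X^+$ is invariant under $(1,0)$, and (a) follows from \eqref{maximal}.

Suppose that $u$ is not constant. Equality in the last step of \eqref{chain} gives $z=\mu(X)$, so $u^*=m$ on $(\frac23,1)$, and hence $m<M$. Lemma \ref{chord} gives $v=\frac13$ and $z\in\{\frac1{12},\frac23\}$. Since $z$ is a corner, $F$ lies strictly above its chord on $(m,M)$. Thus $u=M$ on a set $T$ of measure $\frac13$, and $u=m$ elsewhere.

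Equality in \eqref{levels} now gives $\mu(T^+)=\frac23$, so $p=3$ by Lemma \ref{cd}. If $T$ met two classes $i,i+1$ mod $3$, then $T^+$ would contain the classes $i+1,i+2$ and meet the class $i$, which is impossible. So we may translate to have $T=3\Z_3$. Then $w=F(M)$ on the classes $0,1$, and $w=F(m)$ on the class $2$. Comparing measures, we see that $X_x$ is tight and \eqref{fibre} is an equality in each of the cases
\[x\equiv0,\ s\in\{0,1,4\};\qquad x\equiv1,\ s\in\{1,4\};\qquad x\equiv2,\ s=0.\]
The first two cases show that $(X^+)_{y+3}=(X^+)_y$ for almost all $y$. So $X$ is invariant under $3\Z_3$. Finally, $M+2m=3z$ implies that either $m<\frac1{12}<M\le\frac14$ or $\frac12\le m<\frac23<M$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{modular}]
By Proposition \ref{two} and Lemma \ref{product}, the product $G_k$ of the first $k$ factors of $\Zh$ is $\frac14$-expanding. Let $Z=\Zh\setminus X^+$. Let $X^{(k)}$ and $Z^{(k)}$ be the sets of points of $G_k$ over which the fibre of $X$, respectively $Z$, has measure greater than $\frac12$. As $X+n^2$ and $Z$ are disjoint, so are $X^{(k)}+n^2$ and $Z^{(k)}$. Thus $1-\mu(Z^{(k)})\ge F(\mu(X^{(k)}))$. By martingale convergence, $\mu(X^{(k)})\to\mu(X)$ and $\mu(Z^{(k)})\to\mu(Z)$, which proves the inequality.

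The same argument shows that every $G$ having $\Z_2$ as a factor is $\frac14$-expanding. So Lemma \ref{product} shows that a tight $X\sub\Zh$ is invariant under $\Z_p$ for every $p\ge5$. It is therefore the preimage of a tight subset of $\Z_3\times\Z_2$. Apply the lemma to that subset. In case (a), Proposition \ref{two} finishes the proof. In case (b), we have $\mu(X)\ne\frac38$, and Proposition \ref{two} shows that all three fibres are periodic.
\end{proof}

For Theorem \ref{es}, we need the bound of \cite{los1} for measurable sets, along with its equality cases.

\begin{theorem}\label{modind}
Every independent $U\sub\Zh$ has $\mu(U)\le\frac{11}{32}$, with equality only for $\M_1$ and $\M_2$.
\end{theorem}

\begin{proof}
The trivial group is $\frac13$-expanding. By Lemma \ref{product} and the limiting argument above, so is $\prod_{p>2}\Z_p$. For $x\in\Z_2$, let $u(x)=\mu(U_x)$. Applying \eqref{fibre} to $-U$ gives $u(n^2-x)\le1-F_{1/3}(u(x))$ for all $n$ and almost all $x$.

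For $\frac13<r<1$, let $I_r=\{u>r\}$. Since $F_{1/3}(r)\ge\frac{1+r}2$, we have $u\le\frac{1-r}2<r$ on $\Gamma(I_r)$. In particular, $I_r$ is independent. Proposition \ref{twoind} gives
\begin{align*}
\mu(U)-\frac13&=\int_{1/3}^1\Big(\mu(u>r)-\frac12\mu\big(u\le\tfrac{1-r}2\big)\Big)dr\\
&\le\frac12\int_{1/3}^1\big(2\mu(I_r)-\mu(\Gamma(I_r))\big)dr\le\frac1{96},
\end{align*}
which is the desired bound. If equality holds, then almost every $I_r$ is $\M_1$ or $\M_2$. The $I_r$ are nested, so it is always the same $\M_i$. Hence $u=1$ on $\M_i$, and $U=\M_i$.
\end{proof}

\section{Returning to the Integers}

We will prove each upper bound by examining a sequence of supposed counterexamples. So consider a sequence of pairs $A,B\sub[N]$ with
\[N\to\infty\qquad\text{and}\qquad R(A,B)=o(N^{3/2}).\]
After passing to a subsequence, $\frac1N|A\cap(r+q\Z)|$ converges for all $r$ and $q$. The limits define a measure on $\Zh$ that is at most $\mu$, and so has a density $f:\Zh\to[0,1]$. Define $g$ from $B$ in the same way. Let $\alpha=\int f$ and $\beta=\int g$; by symmetry we assume $\alpha\le\beta$. Put
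\[U:=\{f>0\},\qquad V:=\Zh\setminus\Gamma(U).\]

We use two standard facts about $\sigma(\theta):=\sum_{1\le n\le\sqrt{2N}}e(n^2\theta)$. The first is the minor arc estimate (see \cite[Lemma 4.7]{chase}, where it is quoted from Lyall): for every $\delta>0$ there is an integer $L$ such that, for large $N$,
\begin{equation}\label{weyl}
|\sigma(\theta)|\le\delta\sqrt N\quad\text{unless}\quad|\theta-r/d|\le L/N\text{ for some }r\in\Z,\ d\in[L].
\end{equation}
The second is
\begin{equation}\label{sixth}
\int_0^1|\sigma(\theta)|^6d\theta\ll N^2.
\end{equation}
This follows from Parseval's identity and the bound $\sum_{n\le x}r_3(n)^2\ll x^2$, where $r_3(n)$ counts representations as a sum of three squares \cite{cko}. With $\wh u(\theta)=\sum_nu(n)e(-n\theta)$, we extend $R$ to functions on $[N]$ by $R(u,w)=\int_0^1\wh u\,\wh w\,\sigma$.

\begin{lemma}\label{transfer}
We have $(f*g)(n^2)=0$ for every integer $n$. Consequently,
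\begin{equation}\label{limit}
\alpha+\beta\le\tfrac34+3(\tfrac1{12}-\alpha)_+.
\end{equation}
If equality holds, then $f=1_U$, $g=1_V$, the set $-U$ is tight, and $U$ is periodic or a translate of $W$.
\end{lemma}

\begin{proof}
We follow the approximation argument of \cite[Section 4]{chase}. Fix $\delta>0$, take $L$ from \eqref{weyl}, and fix a multiple $q$ of $L!$ and an integer $K\ge L^4/\delta$. Cut $(0,N]$ into $K$ equal intervals, and split the integers of each interval into classes mod $q$. Call the resulting sets cells. Let $w_A,w_B$ be obtained by averaging $1_A,1_B$ over each cell.

The exceptional $\theta$ in \eqref{weyl} form a set of measure $O(L^3/N)$. For such $\theta$, the phase $e(n\theta)$ varies by $O(L/K)$ on a cell, so the Fourier transforms of $1_A-w_A$ and $1_B-w_B$ are $O(LN/K)$. For the other $\theta$, we use \eqref{weyl}, Cauchy--Schwarz, and Parseval. This gives
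\begin{align*}
|R(A,B)-R(w_A,w_B)|&\le|R(1_A-w_A,1_B)|+|R(w_A,1_B-w_B)|\\
&\ll(L^4/K+\delta)N^{3/2}\ll\delta N^{3/2}.
\end{align*}

Let $\rho(t)$ be the number of square roots of $t$ mod $q$. For two cells with intervals $I,J$ and residues $x,y$, the number of pairs summing to a square is
\[\sum_{\substack{1\le n\le\sqrt{2N}\\n^2\equiv x+y\ (q)}}\Big(\frac{\operatorname{length}(I\cap(n^2-J))}q+O(1)\Big)=\frac{\rho(x+y)}{q^2}\int_I\int_J\frac{da\,db}{2\sqrt{a+b}}+O(N).\]
The double integral is at least $N^{3/2}/(3K^2)$. Let $f_q,g_q$ be the averages of $f,g$ over classes mod $q$. Summing over pairs of cells and letting $N\to\infty$, we find
\[\int_{\Zh}(f_q*g_q)(z^2)\,dz=\frac1{q^2}\sum_{x,y\bmod q}\rho(x+y)f_q(x)g_q(y)\ll\delta,\]
with an absolute implied constant. As $q\to\infty$ through the factorials, $f_q\to f$ and $g_q\to g$ in $L^2$, so $f_q*g_q\to f*g$ uniformly. Since $\delta$ was arbitrary, the continuous nonnegative function $z\mapsto(f*g)(z^2)$ has integral zero. It therefore vanishes everywhere.

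It follows that $g=0$ on $\Gamma(U)$. By Theorem \ref{modular},
\[\beta\le\mu(V)\le1-F(\mu(U))\le1-F(\alpha).\]
As $\alpha\le\beta$, this forces $\alpha\le\frac38$ and gives \eqref{limit}. Equality in \eqref{limit} requires equality at each step, and Theorem \ref{modular} then describes $U$.
\end{proof}

Next we show that exceptional elements are far outnumbered by the elements they exclude.

\begin{lemma}\label{clean}
Let $P,Q$ be unions of classes modulo a fixed $q$, with $f=1$ on $P$ and $g=1$ on $Q$. Regarding $\Gamma(P),\Gamma(Q)$ also as unions of classes mod $q$, put
\begin{align*}
A'&=A\cap\Gamma(Q),&P'&=(P\cap[N])\setminus A,&k&=|A'|+|B'|,\\
B'&=B\cap\Gamma(P),&Q'&=(Q\cap[N])\setminus B,&h&=|P'|+|Q'|.
\end{align*}
For large $N$, each element of $A'$ sums to a square with at least $\sqrt N/(3q)$ elements of $Q\cap[N]$, and likewise for $B'$ and $P$. Moreover,
\[k\le o(h)+O_q\big(R(A,B)/\sqrt N\big).\]
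\end{lemma}

\begin{proof}
If $a\in A'$, then $n^2-a\in Q$ for all $n$ in some class mod $q$. The interval $(\sqrt a,\sqrt{a+N}]$ has length at least $(\sqrt2-1)\sqrt N$, which gives the first claim. Hence
\[\frac{k\sqrt N}{3q}\le2R(A,B)+R(A',Q')+R(P',B').\]
For any $Y,Y'\sub[N]$, H\"older's inequality, Hausdorff--Young, and \eqref{sixth} give
\[R(Y,Y')\le\|\sigma\|_6\|\wh{1_Y}\|_{12/5}\|\wh{1_{Y'}}\|_{12/5}\ll N^{1/3}(|Y||Y'|)^{7/12}.\]
We have $h=o(N)$ by hypothesis. We also have $k=o(N)$, since Lemma \ref{transfer} shows that $f=0$ on $\Gamma(Q)$ and $g=0$ on $\Gamma(P)$. So
\[R(A',Q')+R(P',B')\ll N^{1/3}(k+h)^{7/6}=o\big((k+h)\sqrt N\big),\]
and rearranging finishes the proof.
\end{proof}

Suppose that equality holds in \eqref{limit} and $U$ is periodic. The complement $Y$ of $\Gamma(V)$ contains $U$ and satisfies $\Gamma(Y)\sub\Gamma(U)$, so $Y=U$ by \eqref{maximal}. Thus Lemma \ref{clean} applies with $P=U$ and $Q=V$, and then $A'=A\setminus U$ and $B'=B\setminus V$. We conclude that
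\begin{equation}\label{periodic}
\begin{split}
|A|+|B|&=|U\cap[N]|+|V\cap[N]|+k-h\\
&\le(\alpha+\beta)N-(1-o(1))h+O_U\big(1+R(A,B)/\sqrt N\big).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{count}]
If the theorem fails for some $\ep$, there is a sequence of pairs with $|A|,|B|\ge(\frac1{12}+\ep)N$ and
\[\frac{|A|+|B|-\frac34N}{1+R(A,B)/\sqrt N}\to\infty.\]
Then $N\to\infty$ and $R(A,B)=o(N^{3/2})$. In the limit, $\alpha>\frac1{12}$ and $\alpha+\beta\ge\frac34$. By Lemma \ref{transfer}, $\alpha+\beta=\frac34$ and $U$ is periodic. This contradicts \eqref{periodic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Take a sequence of counterexamples to the first assertion, with $N\to\infty$. Lemma \ref{transfer} and Theorem \ref{modular} show that $\alpha=\beta=\frac38$ and that $(U,V)$ is a pair \eqref{pairs}. By assumption $k\ge1$, so the first part of Lemma \ref{clean} gives $h\ge\sqrt N/24$. Now \eqref{periodic} contradicts $|A|+|B|\ge\frac34N-\sqrt N/25$.

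It remains to optimize over the pairs \eqref{pairs}. Up to order, their intersections with $[8]$ are
\begin{gather*}
(\{1,2,6\},\{1,4,5\}),\qquad(\{1,5,8\},\{2,5,6\}),\\
(\{2,3,7\},\{3,4,8\}),\qquad(\{3,6,7\},\{4,7,8\}).
\end{gather*}
The first is best for every $N$. If $N=8j+r$ with $r=0,\dots,7$, it gives $3j$ plus $0,1,1,1,2,2,3,3$, respectively. This is $\lfloor\frac38(N+2)\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{es}]
Take a sequence of counterexamples to the first assertion, with $N\to\infty$, and let $B=A$. Then $R(A,A)\le\sqrt{2N}$. By Lemma \ref{transfer}, $U$ is independent, so Theorem \ref{modind} gives $f=1_{\M}$ with $\M\in\{\M_1,\M_2\}$. Proposition \ref{twoind} gives $\mu(\Gamma(\M))\ge\frac{21}{32}$, so $\Gamma(\M)$ is the complement of $\M$.

Apply Lemma \ref{clean} with $P=Q=\M$. Since $A'=A\setminus\M$ is nonempty, $|P'|\ge\sqrt N/96-1$. Also $|A'|\le o(|P'|)+O(1)$. Hence
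\[|A|=|\M\cap[N]|+|A'|-|P'|\le\tfrac{11}{32}N-(\tfrac1{96}-o(1))\sqrt N,\]
a contradiction. The formula follows because $|\M_1\cap[N]|\ge|\M_2\cap[N]|$ for all $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\underline{Step 1}: Reduction to the set $W$.

Let $E(N)$ be the maximum of
\[|A|+|B|-\tfrac34N-4\big(\tfrac1{12}N-\min(|A|,|B|)\big)_+\]
over all $A,B\sub[N]$ with $R(A,B)=0$. For the upper bound, it suffices to prove
\begin{equation}\label{recursion}
E(N)\le E(\lfloor N/4\rfloor)_++O(1)\qquad(N\ge4).
\end{equation}
Suppose that $E(N)-E(\lfloor N/4\rfloor)_+\to\infty$ along some sequence, and take maximizing pairs $A,B$. In the limit, $\alpha+\beta\ge\frac34+4(\frac1{12}-\alpha)_+$. Comparing with \eqref{limit} gives $\alpha\ge\frac1{12}$ and $\alpha+\beta=\frac34$. If $U$ were periodic, then \eqref{periodic} would bound $E(N)$ from above. So $U$ is a translate of $W$, by an element congruent mod $16$ to some $t\in\{0,\dots,15\}$.

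\medskip
\noindent\underline{Step 2}: Passing from $N$ to $N/4$.

Lemma \ref{clean} applies with $P=t+8+16\Z$ and $Q=-t+\{2,3,5,6,7\}+8\Z$. Here $\Gamma(Q)$ is the complement of $t+8\Z$, and $\Gamma(P)=-t+\{1,8,9,12\}+16\Z$. Therefore
\begin{align*}
A_1&:=A\setminus(P\cup A')\sub t+16\Z,\\
B_1&:=B\setminus(Q\cup B')\sub-t+\{0,4\}+16\Z.
\end{align*}
Put $\wt N=\lfloor N/4\rfloor$ and
\[\wt A=[\wt N]\cap\frac{A_1-t}4,\qquad\wt B=[\wt N]\cap\Big(\frac{B_1+t}4\cup(\{2,3\}+4\Z)\Big).\]
An element of $\wt A+\wt B$ is either $2$ or $3$ mod $4$, or a quarter of an element of $A+B$. So $R(\wt A,\wt B)=0$. Counting elements gives
\begin{align*}
|\wt A|&=|A|-\tfrac1{16}N+|P'|-|A'|+O(1),\\
|\wt B|&=|B|-\tfrac12N+|Q'|-|B'|+O(1).
\end{align*}
In particular, $\frac1{12}\wt N-|\wt A|\le\frac1{12}N-|A|+k+O(1)$. Also $|\wt B|\ge\frac12\wt N-O(1)>\frac1{12}\wt N$. It follows that
\[E(\wt N)\ge E(N)+h-5k-O(1).\]
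Since $k\le o(h)$, this contradicts the choice of the sequence and proves \eqref{recursion}.

\medskip
\noindent\underline{Step 3}: Sharpness.

The pairs \eqref{pairs} show that $\frac34$ is optimal. For $1\le j\le\infty$, consider the disjoint unions
\[W_j=\bigcup_{0\le i<j}4^i(8+16\Z),\qquad D_j=\bigcup_{0\le i<j}4^i(\{1,8,9,12\}+16\Z).\]
We claim that $w+n^2\in D_j$ for all $w\in W_j$ and $n\in\Z$. If $n$ is odd, then $w+n^2\equiv1$ mod $8$. If $n$ is even and $w\equiv8$ mod $16$, then $w+n^2\equiv8$ or $12$ mod $16$. Otherwise, divide by $4$ and use induction. The claim shows that the sets
\[A=\{a\in[N]:N+1-a\in W_j\},\qquad B=\{b\in[N]:N+1+b\notin D_j\}\]
have $R(A,B)=0$. For finite $j$,
\[|A|=\tfrac1{12}(1-4^{-j})N+O_j(1),\qquad|A|+|B|=(\tfrac34+4^{-j-1})N+O_j(1),\]
so $\frac1{12}$ cannot be decreased.

Finally, take $j=\infty$, $y=\frac23\cdot4^\ell$, and $N=\lfloor y\rfloor$. For $0\le i\le\ell-2$, the number $y_i=y/4^i$ lies in $\frac{32}3+16\Z$. So $(0,y_i]$ contains exactly $\frac{y_i}{16}+\frac13$ elements of $8+16\Z$, and $(y_i,2y_i]$ contains exactly $\frac{y_i}4-\frac23$ elements of $\{1,8,9,12\}+16\Z$. The larger $i$ contribute $O(1)$ in total. Summing over $i$ gives
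\[|A|=\tfrac1{12}N+\tfrac13\ell+O(1),\qquad|B|=\tfrac23N+\tfrac23\ell+O(1).\]
For large $\ell$, both sets have at least $N/12$ elements, and $|A|+|B|=\frac34N+\log_4N+O(1)$.
\end{proof}

\section{Solving the $2$-adic Problems}\label{twoadic}

It remains to prove Propositions \ref{two} and \ref{twoind}. We start with sets lying in one class mod $8$, which is where $W$ arises. Let $\psi(x):=\min(3x,\frac14)$.

\begin{lemma}\label{oneclass}
If $X\sub8\Z_2$, then $\partial(X)\ge\psi(\mu(X))$. If equality holds, then $X$ is periodic or a translate of $W$.
\end{lemma}

\begin{proof}
Suppose that $X$ meets exactly $k$ classes mod $32$. The case $k=0$ is trivial. Otherwise, $X^+$ contains $X\cup(X+16)$, the class $1+8\Z_2$, and $k$ classes mod $32$ inside $4+8\Z_2$. So
\[\partial(X)\ge\frac18+\frac k{32}+\mu\big((X+16)\setminus X\big).\]
If $k\in\{1,2,4\}$, then $\frac18+\frac k{32}\ge\psi(\frac k{32})\ge\psi(\mu(X))$. Equality in the lemma then forces $X+16=X$, so $X$ is periodic.

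If $k=3$, translate by a multiple of $8$ so that $X=X_0\cup4Y$, where $Y\sub8\Z_2$ and $X_0\sub8+16\Z_2$ meets both of the classes $8,24$ mod $32$. Then $X^+$ contains the disjoint sets
\[1+8\Z_2,\qquad12+16\Z_2,\qquad X_0\cup(X_0+16),\qquad4(Y^+),\]
the last of which lies in $\{0,4\}+16\Z_2$. Hence
\begin{equation}\label{descent}
\partial(X)\ge\tfrac3{16}+\tfrac14\partial(Y)+\mu\big((X_0+16)\setminus X_0\big),
\end{equation}
while
\[\psi(\mu(X))\le\psi\big(\tfrac1{16}+\tfrac14\mu(Y)\big)=\tfrac3{16}+\tfrac14\psi(\mu(Y)).\]
So the supremum $\Delta\in[0,\frac14]$ of $\psi(\mu(X))-\partial(X)$ over all $X\sub8\Z_2$ satisfies $\Delta\le\Delta/4$. Thus $\Delta=0$.

If equality holds for $X$ and $k=3$, then \eqref{descent} shows that equality holds for $Y$ and that $X_0=8+16\Z_2$. In other words, $X$ is a translate of $\Psi(Y):=(8+16\Z_2)\cup4Y$. Repeat the argument with $Y$. If we ever reach $k\ne3$, then $X$ is periodic. Otherwise, since $\Psi(Y+t)=\Psi(Y)+4t$ for $t\in8\Z_2$, the set $X$ is for every $j$ a translate of $\Psi^j(Y_j)$ for some $Y_j$. This set differs from $\Psi^j(W)=W$ in measure at most $4^{-j}$. By compactness of $\Z_2$, $X$ is a translate of $W$.
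\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
Let $Z=\Z_2\setminus X^+$, $\alpha=\mu(X)$, and $\beta=\mu(Z)$. We prove \eqref{symm}. The cases $\alpha=0$ and $\beta=0$ are trivial, with equality only for $X=\emptyset$ and $X=\Z_2$.

If $X$ lies in one class mod $8$, we use Lemma \ref{oneclass}. If $Z$ does, we apply that lemma to $-Z$: the set $(-Z)^+$ is disjoint from $-X$, so $1-\alpha-\beta\ge\partial(-Z)\ge\psi(\beta)$. In the case of equality, $Z$ is periodic or a translate of $W$. Once the inequality is known for all sets, \eqref{maximal} shows that periodicity of $Z$ implies that of a tight $X$.

So assume that $X$ and $Z$ each meet at least two classes mod $8$. We show that $\alpha+\beta\le\frac34$, with equality only if $X$ has period $8$.

\medskip
\noindent\underline{Step 1}: The inequality.

Let $x_i,z_i$ be the relative densities of $X,Z$ in $i+8\Z_2$. For $j\in\Z/4\Z$, let $p_j$ be the number of positive terms among $x_j,x_{j+4}$, and $q_j$ the number among $z_j,z_{j+4}$. Our assumption is that $\sum p_j\ge2$ and $\sum q_j\ge2$. Since $0$ and $4$ are squares, $x_i+z_{i'}\le1$ whenever $i\equiv i'$ mod $4$. Pairing off positive terms gives
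\begin{equation}\label{mass}
x_j+x_{j+4}+z_j+z_{j+4}\le m_j:=\max(p_j,q_j).
\end{equation}
Also, $x_i>0$ implies $z_{i+1}=0$. So $p_j+q_{j+1}\le2$, and therefore
\begin{align}
p_j\ge1,\ m_{j+1}=2\quad&\Longrightarrow\quad p_{j+1}=2,\ q_{j+2}=0,\label{fwd}\\
q_j\ge1,\ m_{j-1}=2\quad&\Longrightarrow\quad q_{j-1}=2,\ p_{j-2}=0.\label{bwd}
\end{align}
Suppose that $\sum m_j\ge7$. After translating, $m_0\ge1$ and $m_1=m_2=m_3=2$. If $p_0\ge1$, then $q_1\le1$, and \eqref{fwd} gives $q_2=q_3=q_0=0$. If $q_0\ge1$, then $p_3\le1$, and \eqref{bwd} gives $p_2=p_1=p_0=0$. Both contradict our assumption. So $8(\alpha+\beta)\le\sum m_j\le6$.

\medskip
\noindent\underline{Step 2}: The equality case.

Suppose that $\sum m_j=6$ and that \eqref{mass} is an equality for every $j$. Call $j$ \emph{mixed} if $p_j,q_j\ge1$. If $m_j=2$, then $X\cup Z$ covers $j+4\Z_2$. The part of $X$ in that class is then invariant under adding $4$, so $j$ is not mixed.

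If a mixed index exists, we may therefore assume that $p_0=q_0=1$. One of $m_1,m_2,m_3$ is then $1$, and the other two are $2$. If $m_3=1$, then \eqref{fwd} gives $p_1=2$ and $q_2=q_3=0$, and $q_1=0$ because $1$ is not mixed. This contradicts $\sum q_j\ge2$. If $m_1=1$, then \eqref{bwd} similarly gives $p_1=p_2=p_3=0$. If $m_2=1$, the two implications give $p_2=q_2=0$, again a contradiction.

So no index is mixed, and equality in \eqref{mass} forces every $x_i$ to be $0$ or $1$. Thus $X$ has period $8$.

\medskip
\noindent\underline{Step 3}: Measure $\frac38$.

A tight set of measure $\frac38$ is now given by three residues $X\sub\Z/8\Z$ with $|X+\{0,1,4\}|=5$. The set $X+\{0,4\}$ has even size, hence size $4$. After translating, $X=\{0,4,t\}$. Then $X+\{0,1,4\}$ contains $0,1,4,5,t,t+4$, so $t\in\{1,5\}$. Both choices are translates of $\{0,1,4\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twoind}]
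Let $x_i,n_i$ be the relative densities of $I,\Gamma(I)$ in $i+8\Z_2$. Then
\[x_i+n_i\le1,\qquad n_j\ge x_i\ \text{ if }4\mid i+j,\qquad n_{1-i}=1\ \text{ if }x_i>0.\]
In particular, $x_i\le n_i$ and $x_i\le\frac12$ for even $i$. For odd $i$, put
\[w_i=2x_i-n_i+2x_{1-i}-n_{1-i},\]
so that $\Sigma:=w_1+w_3+w_5+w_7=8\big(2\mu(I)-\mu(\Gamma(I))\big)$. Each odd $i$ has one of three types:
\begin{enumerate}
\item[(a)] $x_{1-i}>0$, $x_i=0$, and $w_i=2x_{1-i}-n_{1-i}-1\le x_{1-i}-1\le-\frac12$;
\item[(b)] $x_i>0$, $x_{1-i}=0$, and $w_i=2x_i-n_i-1$;
\item[(c)] $x_i=x_{1-i}=0$, and $w_i=-n_i-n_{1-i}$.
\end{enumerate}
We assume $\Sigma\ge\frac14$, and show that $\Sigma=\frac14$ and $I\in\{\M_1,\M_2\}$.

\medskip
\noindent\underline{Step 1}: Determining the types.

Let $\lambda$ be the largest $x_i$ with $i$ odd, attained at $s$ or $s+4$, where $s\in\{1,3\}$. Call $s,s+4$ \emph{heavy}, and the other two odd indices \emph{light}. Let $\lambda'$ be the largest $x_i$ with $i$ light. Then $n_i\ge\lambda$ for light $i$, and $n_i\ge\lambda'$ for heavy $i$.

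Some $w_i$ is positive, so $\lambda>\frac12$ and $\lambda'\le1-\lambda<\frac12$. A light index of type (b) or (c) thus has $w_i\le-\lambda$, and every light index has $w_i\le-\frac12$. Since $w_i\le1$ always, both heavy indices have $w_i>0$. They are therefore of type (b), with $w_i\le2\lambda-1-\lambda'$.

If neither light index has type (a), then $\Sigma\le2(2\lambda-1)-2\lambda\le0$. If the light indices $i,i'$ have types (a) and (c), then $n_{1-i'}\ge x_{1-i}$, so $\Sigma\le2(2\lambda-1)-1-\lambda\le0$. If they have types (a) and (b), then
\[\Sigma\le2(2\lambda-1-\lambda')-\tfrac12+(2\lambda'-\lambda-1)<0.\]
Hence both light indices have type (a).

\medskip
\noindent\underline{Step 2}: Rescaling the even part.

We now know that the odd part of $I$ lies in $s+4\Z_2$, and that its even part has the form $\tau+4J$, where $\tau\in\{0,2\}$ and $\tau\equiv s+1$ mod $4$. The set $\Gamma(I)$ contains $\tau+4(\Gamma(J)-\frac\tau2)$, so $J+\frac\tau2$ is disjoint from $\Gamma(J)$. With $y=\mu(J)$, Proposition \ref{two} gives $F(y)\le\mu(\Gamma(J))\le1-y$. Thus $y\le\frac38$, and
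\[\Sigma\le2(x_s+x_{s+4})-4+2\big(2y-\mu(\Gamma(J))\big)\le2\big(2y-F(y)\big)\le\tfrac14.\]
Equality must hold throughout. So $x_s=x_{s+4}=1$, and $-J$ is tight of measure $\frac38$. By Proposition \ref{two}, $J=\{0,1,5\}+t+8\Z_2$ for some integer $t$. The complement of $\Gamma(J)$ is then
\[\{2,5,6\}-t+8\Z_2=\{0,1,5\}+5-t+8\Z_2,\]
and this must equal $J+\frac\tau2$. Hence $2t\equiv5-\frac\tau2$ mod $8$, which forces $\tau=2$, $s=1$, and $t\equiv2$ or $6$ mod $8$. These two values of $t$ give $I=\M_1$ and $I=\M_2$, respectively.
\end{proof}

\end{document}
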